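\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\ua}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Wsi}{\widetilde{\sigma}}
\newcommand{\wR}{\widehat{R}}
\newcommand{\BA}{\overline{A}{}}
\newcommand{\BB}{\overline{B}{}}
\newcommand{\BF}{\overline{F}{}}
\newcommand{\BU}{\overline{U}{}}
\newcommand{\BW}{\overline{W}{}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\mat}{\operatorname{mat}}
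\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The central limit theorem for the volatility rank test:\\ a proof by even and odd projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the stable functional central limit theorem behind the Jacod--Podolskij test for the maximal rank of a volatility process. It rests on one inequality for the projections onto even and odd functionals of the driving Brownian motion. This inequality removes the bias without any computation of third order terms, and it also gives the stability of the convergence. The c\`adl\`ag assumptions of the original theorem are not needed.
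\end{abstract}

\section{Introduction}\label{Intro}

High frequency observations of a continuous It\^o semimartingale
\[
dX_t=b_t\,dt+\si_t\,dW_t
\]
on a fixed interval $[0,T]$ determine, in the limit, the path of $\si_t\si_t^\top$; see \cite{JPr} for the general theory. The largest rank along this path is the number of Brownian motions needed to produce $X$. In a model for asset prices it counts the sources of risk.

Inference on this number began with Jacod, Lejay and Talay \cite{JLT}. Jacod and Podolskij \cite{JP} obtained tests for any prescribed value of it. They add a small simulated Brownian motion to the data and compare sums of squared determinants of increments at two frequencies. Fissler and Podolskij \cite{FP} extended the method to noisy data. Different tests, based on eigenvalues of local covariance estimators, are studied in \cite{RW,St}.

This paper is about the main limit theorem of \cite{JP}, which is Theorem 3.2 there. Its difficulty is that the determinants are degenerate. The second order terms of the increments enter the law of large numbers, so the third order terms are as large as the Gaussian fluctuations. In \cite{JP} each increment is split into eleven It\^o--Taylor terms, and the third order coefficients are frozen by means of their c\`adl\`ag property. The determinant is then expanded explicitly, and the resulting terms are shown to be centered by the symmetry $W\mapsto-W$. Finally, a general stable limit theorem for triangular arrays is applied. An expansion of the same kind is used in \cite{FP}.

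We keep the symmetry, but apply it to the exact remainder. On each block of observations, project onto the even and the odd functionals of the increments of $W$. Integration in time preserves parity, integration against $W$ reverses it, and a fixed predictable process has an asymptotically negligible odd part. These facts form Lemma \ref{L-par}. Applied three times, the lemma shows that the remainder is asymptotically odd, so it creates no bias. Applied once more, it shows that the convergence is stable. We use no result of \cite{JP} and no stable limit theorem.

The use of parity to cancel the bias is due to \cite{JP} in this problem, and it is classical for power variations and other even functionals \cite{BGJPS,JPr,DP}. The compensated exponential in our last step is the usual device for martingale central limit theorems \cite{JS}. Testing against $W$ and the martingales orthogonal to it is Jacod's approach to stable convergence \cite{J}. Our contribution is the reduction of both the bias and the stability to Lemma \ref{L-par}.

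Section \ref{SAN} introduces the model and the statistics. Section \ref{Res} states the theorem and its consequence for the rank estimator. Section \ref{P} contains the proofs.

\section{Model, assumptions and the test statistic}\label{SAN}

\subsection{The setting}

Let $(\Om,\f,(\f_t)_{t\geq0},\PP)$ satisfy the usual conditions and carry a $q$-dimensional Brownian motion $W$.

\step{Assumption (H):} The processes $X,b,\si,v$, with values in $\R^d$, $\R^d$, $\R^{d\times q}$ and $\R^{d\times q\times q}$, are continuous and adapted, and
\begin{equation}\label{H}
\begin{aligned}
dX_t&=b_t\,dt+\si_t\,dW_t,&\qquad d\si_t&=a_t\,dt+v_t\,dW_t,\\
db_t&=a'_t\,dt+v'_t\,dW_t,& dv_t&=a''_t\,dt+v''_t\,dW_t,
\end{aligned}
\end{equation}
where $a,a',a'',v',v''$ are predictable and locally bounded.\qed

\medskip
In \cite{JP}, the processes $a,v',v''$ are c\`adl\`ag and $a',a''$ are locally bounded. That case is covered, because replacing a coefficient $H_t$ by its predictable version $\limsup_k k\int_{(t-1/k)^+}^tH_s\,ds$ changes no integral. We write
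\[
u_t=(\si_t,v_t,b_t),\qquad r_t=\rank(\si_t)=\rank(\si_t\si_t^\top),\qquad R_T=\sup_{t<T}r_t .
\]

\subsection{Matrix perturbation}

For $d\times d$ matrices $A$ and $B$, let $\ga_k(A,B)$ be the coefficient of $x^k$ in $\det(xA+B)$. It is the sum of the determinants obtained by taking $k$ columns from $A$ and the others from $B$. Hence it is homogeneous of degree $k$ in $A$ and $d-k$ in $B$, and it vanishes if $k>\rank(A)$. Fix $r\in\{0,\dots,d\}$ and define the polynomial
\[
Q(A,B,h)=\Big(\sum_{k=0}^rh^{r-k}\,\ga_k(A,B)\Big)^2 .
\]
The only algebraic facts needed for the theorem are
\begin{gather}
\det(A+hB)^2=h^{2(d-r)}\,Q(A,B,h)\qquad\text{if }\rank(A)\leq r,\label{Q1}\\
Q(A,B,0)=\ga_r(A,B)^2,\qquad Q(-A,B,-h)=Q(A,B,h).\label{Q2}
\end{gather}

\subsection{The test statistic}

Let $\Wsi$ be a fixed invertible $d\times d$ matrix. Let $W'$ be a simulated $d$-dimensional Brownian motion, defined on an enlargement of the space and independent of $\f$. The observation step is $\De_n\to0$. For $\ka=1,2$, and omitting $n$ from part of the notation, put
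\[
\de=2d\De_n,\qquad t_i=i\de,\qquad h_\ka=\sqrt{\ka\De_n},\qquad Z^{n,\ka}=X+h_\ka\Wsi W'.
\]
For an $\R^d$-valued process $Y$, let $\mat^\ka_i(Y)$ be the $d\times d$ matrix whose $j$th column is $Y_{t_i+j\ka\De_n}-Y_{t_i+(j-1)\ka\De_n}$. The statistics of \cite{JP} are\footnote{The display defining them in the arXiv preprint has misprints in the index $\ka$. We take the form used in its proofs and variance estimators.}
\begin{equation}\label{S}
S^{n,\ka}_t=\de\sum_{i=0}^{[t/\de]-1}f^\ka_i,\qquad f^\ka_i=\det\big(h_\ka^{-1}\mat^\ka_i(Z^{n,\ka})\big)^2 .
\end{equation}

\section{The asymptotic results}\label{Res}

\subsection{Notation}

Let $\BW$ and $\BW'$ be independent Brownian motions of dimensions $q$ and $d$. For a non-random $u=(\bar\si,\bar v,\bar b)$ and $\ka>0$, let $\BA(u,\ka)$ and $\BB(u,\ka)$ be the $d\times d$ matrices with $j$th columns
\begin{equation}\label{AB}
\frac{\bar\si(\BW_{\ka j}-\BW_{\ka(j-1)})}{\sqrt\ka}
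\quad\text{and}\quad
\bar b+\frac{\bar v}\ka\int_{\ka(j-1)}^{\ka j}\BW_s\,d\BW_s+\frac{\Wsi(\BW'_{\ka j}-\BW'_{\ka(j-1)})}{\sqrt\ka}.
\end{equation}
Here the $l$th component of $\bar v\int\BW\,d\BW$ is $\sum_{k,k'}\bar v^{lkk'}\int\BW^{k'}d\BW^k$. Set
\[
\BF_r(u,\ka)=\ga_r\big(\BA(u,\ka),\BB(u,\ka)\big)^2 .
\]
By Brownian scaling, the law of this variable does not depend on $\ka$. We denote its mean by $\Ga_r(u)$, and the covariance matrix of $(\BF_r(u,1),\BF_r(u,2))$ by
\[
C_r(u)=\begin{pmatrix}\Ga'_r(u)&\Ga''_r(u)\\ \Ga''_r(u)&\Ga'_r(u)\end{pmatrix}.
\]
These are polynomials in $u$. The next statement, which is Lemma 3.1 of \cite{JP}, is used only for Corollary \ref{C}.

\begin{lem}\label{L-pos}
If $\rank(\bar\si)=r$, then $\Ga_r(u)>0$ and $\Ga'_r(u)>\Ga''_r(u)$. If $\rank(\bar\si)<r$, all three numbers are $0$.
\end{lem}

\subsection{The limiting results}

Define $S(r)$ and the two-dimensional process $U(r)^n$ by
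\[
S(r)_t=\int_0^t\Ga_r(u_s)\,ds,\qquad
U(r)^{n,\ka}=\frac1{\sqrt{\De_n}}\Big(\frac{S^{n,\ka}}{(\ka\De_n)^{d-r}}-S(r)\Big).
\]
Recall that $U^n$ converges $\f$-stably in law to $\ua$, defined on an extension of the space, if $\E(G\,\varphi(U^n))\to\E(G\,\varphi(\ua))$ for all bounded $\f$-measurable $G$ and all bounded continuous $\varphi$.

\begin{theo}\label{T}
Assume (H), and that $r_t\leq r$ identically. Then $U(r)^n$ converges $\f$-stably in law, in the Skorokhod space, to a process $\ua(r)$. Conditionally on $\f$, this process is a continuous centered Gaussian martingale with covariance matrix
\[
V(r)_t=2d\int_0^tC_r(u_s)\,ds .
\]
\end{theo}

\begin{rem}\label{R-field}\rm
In the arXiv preprint of \cite{JP}, $W'$ is placed on the same space as $X$ and the conditioning $\si$-field is not distinguished from the ambient one. The statement must be read as above, with $W'$ independent of $\f$; such a separate $\si$-field is introduced in \cite{FP}. Indeed, take $d=1$, $X_t=t$, $\Wsi=1$ and $r=0$. With $N_i=(W'_{t_i+\De_n}-W'_{t_i})/\sqrt{\De_n}$ we have
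\[
U(0)^{n,1}_1=2\sqrt{\De_n}\sum_{i<[1/\de]}\big((1+N_i)^2-2\big)+O(\sqrt{\De_n}).
\]
This sequence is bounded in $L^2$, and $\E(U(0)^{n,1}_1W'_1)\to2$. So the limit cannot be centered conditionally on $W'$. Remark \ref{R-joint} gives the limit when $W'$ is included in the conditioning.\qed
\end{rem}

The rank estimator and the estimator of its variance are
\[
\wR(n,T)=d-\frac{\log(S^{n,2}_T/S^{n,1}_T)}{\log2},\qquad
V(n,T)=\frac{2d\de\sum_{i<[T/\de]}\big(f^1_i-2^{\wR(n,T)-d}f^2_i\big)^2}{(S^{n,1}_T\log2)^2}.
\]
The tests for the maximal rank in \cite{JP} rest on the following consequence of the theorem.

\begin{cor}\label{C}
Assume (H) and let $T>0$. On the set $\{R_T=r\}$, the variables $(\wR(n,T)-r)/\sqrt{\De_n}$ converge $\f$-stably in law to a conditionally centered Gaussian variable with variance
\[
V(T)=\frac{4d\int_0^T(\Ga'_r-\Ga''_r)(u_s)\,ds}{(S(r)_T\log2)^2}\in(0,\infty).
\]
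Moreover, $(\wR(n,T)-R_T)/\sqrt{\De_nV(n,T)}$ converges $\f$-stably in law to a standard normal variable independent of $\f$.
\end{cor}

\section{Proofs}\label{P}

Subsection \ref{P1} proves the parity lemma and Subsection \ref{P2} deduces Theorem \ref{T}. The proofs of Lemma \ref{L-pos} and Corollary \ref{C} follow in Subsection \ref{P3}.

Besides the inequalities of Doob and Burkholder--Davis--Gundy and Kolmogorov's tightness criterion, we use two textbook facts (see \cite[Section III.4]{JS}).
\begin{itemize}
\item \emph{It\^o's representation.} Let $w$ be a Brownian motion independent of a $\si$-field $\mathcal A$. Every $\Phi\in L^2(\mathcal A\vee\si(w))$ equals $\E(\Phi\mid\mathcal A)+\int\phi\,dw$ for a unique square-integrable $\phi$, predictable for the filtration generated by $\mathcal A$ and $w$.
\item \emph{The Kunita--Watanabe decomposition.} Every square-integrable martingale equals $N_0+\int H\,dW+N'$, where $H$ is predictable and square-integrable and $N'$ is a square-integrable martingale orthogonal to $W$.
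\end{itemize}
We fix $T>0$ and put $m=[T/\de]$. Sums over $i$ run over $0\leq i<m$ unless stated otherwise. We write $\|\cdot\|_p$ for the $L^p(\PP)$ norm, and $K$ for constants which do not depend on $n$, $i$ or $t\leq T$.

\subsection{Even and odd projections}\label{P1}

Let $(\g_t)$ be the usual augmentation of $\f_t\vee\si(W'_s:s\geq0)$, so that the whole path of $W'$ is known at time $0$. By independence, $(\f_t)$-martingales are $(\g_t)$-martingales and $W$ is a $(\g_t)$-Brownian motion. We work with this filtration and write $\E_i=\E(\cdot\mid\g_{t_i})$.

On the block $I_i=(t_i,t_{i+1}]$, put $\nabla Y_t=Y_t-Y_{t_i}$. The path $w_i=(\nabla W_t)_{t\in I_i}$ is symmetric and independent of $\g_{t_i}$. Hence replacing $w_i$ by $-w_i$ is an isometric involution of $L^2(\g_{t_i}\vee\si(w_i))$. Call a variable in this space \emph{even} (parity $+$) if it is unchanged, and \emph{odd} (parity $-$) if it changes sign. Square-integrable $\g_{t_i}$-measurable variables are even, and $\E_i$ vanishes on odd variables.

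Let $\Pi_i^+$ and $\Pi_i^-$ be the orthogonal projections of $L^2(\PP)$ onto the even and the odd variables. For a process $Y$, set
\[
|Y|_\pm=\Big(\sum_i\int_{I_i}\|\Pi_i^\pm Y_t\|_2^2\,dt\Big)^{1/2}
\ \leq\
|Y|^*_\pm=\Big(\de\sum_i\sup_{t\in I_i}\|\Pi_i^\pm Y_t\|_2^2\Big)^{1/2}.
\]
The projections act componentwise on vectors and matrices.

\begin{lem}\label{L-par}
a) If $H$ is predictable, does not depend on $n$, and $\int_0^T\|H_s\|_2^2\,ds<\infty$, then $|H|_-\to0$.

b) Suppose that on each block
\[
Y_t=\int_{t_i}^t\al_s\,ds+\int_{t_i}^t\be_s\,dW_s+\nabla N'_t,
\]
where $\al,\be$ are predictable and square-integrable, and $N'$ is a square-integrable martingale orthogonal to $W$. Then
\begin{equation}\label{par}
|Y|^*_\pm\leq\de\,|\al|_\pm+\sqrt\de\,|\be|_\mp .
\end{equation}
\end{lem}

\noindent{\bf Proof.} a) For $s\in I_i$ we have $\|\Pi_i^-H_s\|_2\leq\|H_s-\E_iH_s\|_2\leq\|H_s\|_2$. Fix $s$ with $H_s\in L^2$. As $n\to\infty$, the left endpoint $t_i$ of its block tends to $s$ from below. Since $H_s$ is $\g_{s-}$-measurable, $\E_iH_s\to H_s$ in $L^2$ by martingale convergence. Dominated convergence in $s$ gives the claim.

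b) Let $\Phi$ have parity $\pm$ on $I_i$, with $\|\Phi\|_2=1$ and the same dimension as $Y$. Write $\Phi=\E_i\Phi+\int_{I_i}\phi_s\,dW_s$, so that $\int_{I_i}\|\phi_s\|_2^2\,ds\leq1$. Replacing $w_i$ by $-w_i$ turns $\int\phi(w_i)\,dW$ into $-\int\phi(-w_i)\,dW$. By uniqueness, $\phi_s$ therefore has parity $\mp$ for almost all $s$. The It\^o isometry and the orthogonality of $N'$ give, for $t\in I_i$,
\[
\E(\Phi\cdot Y_t)=\int_{t_i}^t\E(\Phi\cdot\Pi_i^\pm\al_s)\,ds+\int_{t_i}^t\E(\phi_s\cdot\Pi_i^\mp\be_s)\,ds .
\]
Applying the Cauchy--Schwarz inequality and taking the supremum over $\Phi$, we get
\[
\|\Pi_i^\pm Y_t\|_2\leq\Big(\de\int_{I_i}\|\Pi_i^\pm\al_s\|_2^2\,ds\Big)^{1/2}+\Big(\int_{I_i}\|\Pi_i^\mp\be_s\|_2^2\,ds\Big)^{1/2}.
\]
Now take the supremum over $t\in I_i$ and the $\ell^2$ norm in $i$.\qed

\subsection{Proof of Theorem \ref{T}}\label{P2}

It suffices to work on $[0,T]$. We drop the index $r$ from $\Ga_r$ and $C_r$, and drop $\ka$ when its value plays no role.

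\step{1) Reduction to a polynomial.} For $t\in[t_i,t_{i+1}]$, the first line of \eqref{H} gives
\[
X_t-X_{t_i}=\si_{t_i}\nabla W_t+b_{t_i}(t-t_i)+v_{t_i}\int_{t_i}^t\nabla W_s\,dW_s+\ze_t,
\]
where, block by block,
\begin{equation}\label{rem}
\ze_t=\int_{t_i}^t\nabla b_s\,ds+\int_{t_i}^t\rho_s\,dW_s,\qquad
\rho_t=\int_{t_i}^ta_s\,ds+\int_{t_i}^t\nabla v_s\,dW_s .
\end{equation}
Let $A_i,B_i$ be the matrices \eqref{AB} built from $u=u_{t_i}$, from $\BW_s=(W_{t_i+s\De_n}-W_{t_i})/\sqrt{\De_n}$, and from the same rescaling of $W'$. Then $A_i$ is odd, $B_i$ is even, and
\[
h^{-1}\mat_i(Z^n)=A_i+h(B_i+D_i),\qquad\text{where }D_i=h^{-2}\mat_i(\ze).
\]
Put $Q_i^\ka=Q(A_i,B_i+D_i,h)$ and
\[
\BU^{n,\ka}_t=\frac1{\sqrt{\De_n}}\Big(\de\sum_{i<[t/\de]}Q^\ka_i-\int_0^t\Ga(u_s)\,ds\Big).
\]
Since $\rank(A_i)\leq r_{t_i}$, \eqref{Q1} shows that
\begin{equation}\label{same}
U(r)^n=\BU^n\ \text{ on }[0,T],\ \text{ on the set }\{R_T\leq r\}.
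\end{equation}
This is the only use of the rank. We shall prove that $\BU^n$ converges stably to $\ua(r)$ under (H) alone.

The process $\BU^n$ is built from $u$, $a$, $W$ and $W'$. From (H) we retain only that $du_t=\mu_t\,dt+\nu_t\,dW_t$, with $a,\mu,\nu$ predictable and locally bounded. Choose $(\f_t)$-stopping times $\tau_k\uparrow\infty$ such that $u,a,\mu,\nu$ are bounded on $(0,\tau_k]$. Replace $u$ by $u_{\cdot\wedge\tau_k}1_{\{\tau_k>0\}}$, and multiply $a,\mu,\nu$ by $1_{(0,\tau_k]}$. On $\{\tau_k>T\}$ this changes neither $\BU^n$ nor $V(r)$ up to time $T$. So we may assume that $u,a,\mu,\nu$ are bounded.

\step{2) The remainder is asymptotically odd.} For each $p\geq2$, the Burkholder--Davis--Gundy inequality gives successively
\[
\|\nabla u_t\|_p\leq K\de^{1/2},\qquad\|\rho_t\|_p\leq K\de,\qquad\|\ze_t\|_p\leq K\de^{3/2}.
\]
Thus $\|D_i\|_p\leq K\sqrt\de$, while $\|A_i\|_p+\|B_i\|_p\leq K$. Lemma \ref{L-par} improves each of the three bounds for one parity. Indeed $|\nu|_-\to0$ and $|a|_-\to0$ by a), so \eqref{par} and \eqref{rem} yield
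\begin{equation}\label{chain}
\begin{aligned}
|\nabla u|^*_+&\leq\de\,|\mu|_++\sqrt\de\,|\nu|_-&&=o(\de^{1/2}),\\
|\rho|^*_-&\leq\de\,|a|_-+\sqrt\de\,|\nabla v|_+&&=o(\de),\\
|\ze|^*_+&\leq\de\,|\nabla b|_++\sqrt\de\,|\rho|_-&&=o(\de^{3/2}).
\end{aligned}
\end{equation}

\step{3) Removing the remainder.} Define
\[
\xi^\ka_i=\sqrt{2d\de}\,\big(Q(A_i,B_i,0)-\Ga(u_{t_i})\big),\qquad M^n_t=\sum_{i<[t/\de]}\xi_i .
\]
Then, uniformly in $t\leq T$,
\[
\BU^n_t-M^n_t=\sqrt{2d\de}\sum_{i<[t/\de]}\ep_i+O(\sqrt\de),\qquad\ep_i=Q_i-Q(A_i,B_i,0)-g_i,
\]
where $g_i=\de^{-1}\int_{I_i}(\Ga(u_s)-\Ga(u_{t_i}))\,ds$. By It\^o's formula, $\Ga(u)$ is an It\^o process with bounded coefficients. Hence $\|g_i\|_2\leq K\sqrt\de$ and $|\E_ig_i|\leq K\de$.

Taylor's formula for the polynomial $Q$ and the moment bounds of Step 2 give
\begin{equation}\label{taylor}
\big\|Q_i-Q(A_i,B_i,0)-h\Psi_i-\Phi_i\cdot D_i\big\|_2\leq K\de,
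\end{equation}
where $\Psi_i=\partial_hQ(A_i,B_i,0)$ and $\Phi_i=\partial_BQ(A_i,B_i,0)$ have bounded moments. In particular $\|\ep_i\|_2\leq K\sqrt\de$. As $\ep_i$ is $\g_{t_{i+1}}$-measurable, Doob's inequality yields
\[
\E\Big(\max_{k\leq m}\Big|\sqrt\de\sum_{i<k}(\ep_i-\E_i\ep_i)\Big|^2\Big)\leq K\de .
\]

It remains to bound $\E_i\ep_i$. Differentiating the symmetry \eqref{Q2} shows that $\Psi_i$ is odd and $\Phi_i$ is even. So $\E_i\Psi_i=0$. If $s_i$ is the sign of $\E_i(\Phi_i\cdot D_i)$, then $s_i\Phi_i$ is also even, and
\[
\E|\E_i(\Phi_i\cdot D_i)|=\E(s_i\Phi_i\cdot\Pi_i^+D_i)\leq\frac K\de\,\sup_{t\in I_i}\|\Pi_i^+\ze_t\|_2 .
\]
By the Cauchy--Schwarz inequality in $i$ and \eqref{chain},
\[
\sqrt\de\sum_i\E|\E_i\ep_i|\leq K\sqrt\de+K\de^{-3/2}\,|\ze|^*_+\to0 .
\]
Therefore $\sup_{t\leq T}|\BU^n_t-M^n_t|\to0$ in probability.

\step{4) Stable convergence of $M^n$.} Let $\h_i=\f_{t_i}\vee\si(W'_s:s\leq t_i)$, which is contained in $\g_{t_i}$. The variable $\xi_i$ is $\h_{i+1}$-measurable, and the increments of $(W,W')$ on $I_i$ are independent of $\h_i$. Since $Q(A_i,B_i,0)=\BF_r(u_{t_i},\ka)$,
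\[
\E(\xi_i\mid\h_i)=0,\qquad\E(\xi_i\xi_i^\top\mid\h_i)=2d\de\,C(u_{t_i}),\qquad\E(|\xi_i|^4\mid\h_i)\leq K\de^2 .
\]
Hence $\E|M^n_{t_j}-M^n_{t_k}|^4\leq K|t_j-t_k|^2$ and $\E\max_i|\xi_i|^4\leq K\de$. Kolmogorov's criterion, applied to the linear interpolations, shows that $M^n$ is tight with continuous limit points.

It now suffices to prove stable convergence of the finite-dimensional characteristic functions. So let $G$ be bounded and $\f$-measurable, let $\la:[0,T]\to\R^2$ be a step function, and put $\eta_i=\la(t_{i+1})^\top\xi_i$ and $\iota=\sqrt{-1}$. We must show that
\begin{equation}\label{cf}
\E\big(G\,e^{\iota\sum_i\eta_i}\big)\to\E(G\La),\qquad\La=\exp\Big(-d\int_0^T\la(s)^\top C(u_s)\la(s)\,ds\Big).
\end{equation}
Uniformly in $i$ and $\omega$,
\[
\chi_i:=\E(e^{\iota\eta_i}\mid\h_i)=1-d\de\,\la(t_{i+1})^\top C(u_{t_i})\la(t_{i+1})+O(\de^{3/2}).
\]
So $\prod_i\chi_i\to\La$ boundedly. Moreover, for large $n$, $L_k=\prod_{i<k}(e^{\iota\eta_i}/\chi_i)$ is an $(\h_k)$-martingale with $|L_k|\leq K$ for $k\leq m$. The left side of \eqref{cf} is therefore $\E(G\La L_m)+o(1)$.

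Let $N_t=\E(G\La\mid\f_t)$, with Kunita--Watanabe decomposition $N_0+\int H\,dW+N'$. Since $W'$ is independent of $\f$, we have $N_{t_k}=\E(G\La\mid\h_k)$, and thus
\[
\E(G\La L_m)-\E(G\La)=\sum_i\E\big((N_{t_{i+1}}-N_{t_i})(L_{i+1}-L_i)\big).
\]
The variable $L_{i+1}-L_i$ is even on $I_i$, because $\xi_i$ is. We may therefore replace the increment of $N$ by its image under $\Pi_i^+$. By the Cauchy--Schwarz inequality and Lemma \ref{L-par}, the modulus of the sum is at most
\[
\de^{-1/2}\,|\nabla N|^*_+\,\|L_m-1\|_2\leq K\,|H|_-\to0 .
\]
This proves \eqref{cf}, and with it Theorem \ref{T}.\qed

\begin{rem}\label{R-joint}\rm
The increments $W'_{t_{i+1}}-W'_{t_i}$ are even as well, so Step 4 applies unchanged when they are appended to $\xi_i$. Thus $(U(r)^n,W')$ converges $\f$-stably to a conditionally centered Gaussian martingale. The cross-covariance of its $\ka$th component with $W'$ is $\int_0^t\theta^\ka(u_s)\,ds$, where $\theta^\ka(u)=\E(\BF_r(u,\ka)\BW'_{2d})$. Conditionally on both $\f$ and $W'$, the limit $\ua(r)^\ka_t$ therefore has mean $\int_0^t\theta^\ka(u_s)\cdot dW'_s$.\qed
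\end{rem}

\subsection{Proof of Lemma \ref{L-pos} and Corollary \ref{C}}\label{P3}

\noindent{\bf Proof of Lemma \ref{L-pos}.} If $\rank(\bar\si)<r$, then $\BF_r=0$. Suppose that $\rank(\bar\si)=r$. The columns of $\BA=\BA(u,1)$ are independent and have a density on the range of $\bar\si$, so $\rank(\BA)=r$ a.s.

We claim that $\BF_r(u,1)$ has no atom. For $r=d$ this holds because $\BF_r=\det(\BA)^2$. For $r<d$, write $\BA=P\diag(I_r,0)P'$ with $P,P'$ invertible. The polynomial $\ga_r(\BA,\cdot)$ is homogeneous of degree $d-r\geq1$, and it takes the value $\det(PP')\neq0$ at $P\diag(0,I_{d-r})P'$. Its level sets are thus Lebesgue-null. Since $\BB(u,1)$ has a density conditionally on $\BW$, the claim follows. In particular $\Ga_r(u)>0$.

Next, $2(\Ga'_r-\Ga''_r)(u)=\E\big((\BF_r(u,1)-\BF_r(u,2))^2\big)$. If this vanished, scaling would give $\BF_r(u,1)=\BF_r(u,2^{-k})$ a.s. for all $k$. The latter variable depends only on the Brownian paths on $[0,2^{-k}d]$. By Blumenthal's zero-one law $\BF_r(u,1)$ would be constant, which contradicts the claim.\qed

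\step{Proof of Corollary \ref{C}.} We argue on $\{R_T=r\}$. The set $\{t<T:r_t=r\}$ is non-empty and relatively open, so Lemma \ref{L-pos} gives $S(r)_T>0$ and $V(T)>0$. By \eqref{same},
\[
\wR(n,T)-r=\frac1{\log2}\,\log\frac{S(r)_T+\sqrt{\De_n}\,\BU^{n,1}_T}{S(r)_T+\sqrt{\De_n}\,\BU^{n,2}_T}.
\]
The stable convergence of $\BU^n$ was proved with no assumption on the rank, so the first claim follows by the delta method.

For the second claim, localize as in Step 1. By \eqref{taylor}, $\|Q_i-Q(A_i,B_i,0)\|_2\leq K\sqrt\de$. The products $\BF_r(u_{t_i},\ka)\BF_r(u_{t_i},\ka')$, minus their $\h_i$-conditional means, are martingale differences bounded in $L^2$. Hence, in probability,
\[
\de\sum_iQ^\ka_iQ^{\ka'}_i\to\int_0^T(C^{\ka\ka'}+\Ga^2)(u_s)\,ds .
\]
On $\{R_T=r\}$ it follows that
\[
V(n,T)=\frac{2d\de\sum_i\big(Q^1_i-2^{\wR(n,T)-r}Q^2_i\big)^2}{\big(\log2\cdot\de\sum_iQ^1_i\big)^2}\to V(T)
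\]
in probability. Combining this with the first claim, for each $r$, completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BGJPS} O.E. Barndorff-Nielsen, S.E. Graversen, J. Jacod, M. Podolskij and N. Shephard (2006). A central limit theorem for realised power and bipower variations of continuous semimartingales. In \emph{From Stochastic Calculus to Mathematical Finance}, Springer, 33--68.

\bibitem{DP} M. Duembgen and M. Podolskij (2014). High-frequency asymptotics for path-dependent functionals of It\^o semimartingales. arXiv:1403.0217.

\bibitem{FP} T. Fissler and M. Podolskij (2014). Testing the maximal rank of the volatility process for continuous diffusions observed with noise. arXiv:1410.6698.

\bibitem{J} J. Jacod (1997). On continuous conditional Gaussian martingales and stable convergence in law. \emph{S\'eminaire de Probabilit\'es XXXI}, Springer, 232--246.

\bibitem{JLT} J. Jacod, A. Lejay and D. Talay (2008). Estimation of the Brownian dimension of a continuous It\^o process. \emph{Bernoulli} 14, 469--498.

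\bibitem{JP} J. Jacod and M. Podolskij (2013). A test for the rank of the volatility process: the random perturbation approach. \emph{Annals of Statistics} 41, 2391--2427. Our references are to the preprint arXiv:1212.5490 of December 2012.

\bibitem{JPr} J. Jacod and P. Protter (2012). \emph{Discretization of Processes}. Springer.

\bibitem{JS} J. Jacod and A.N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd edition. Springer.

\bibitem{RW} M. Rei\ss{} and L. Winkelmann (2023). Inference on the maximal rank of time-varying covariance matrices using high-frequency data. \emph{Annals of Statistics} 51.

\bibitem{St} J. Steck (2026). Testing the rank of the spot covariance matrix of a multidimensional It\^o semi-martingale. arXiv:2607.15945.

\end{thebibliography}

\end{document}
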